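\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}
{\Large A short construction of classical gelling solutions\\[2pt] of coagulation equations.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

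\bigskip

{\large Abstract:} We give a short proof of the theorem of Escobedo and Vel\'azquez on the existence and uniqueness of classical solutions of the coagulation equation that lose mass. The proof needs no fundamental solution, allows more general tails, and gives uniqueness in a larger class. We also show that the original statement needs two provisos, one on the sign of the data and one on the regularity at $x=0$.

\section{INTRODUCTION.}

This paper concerns solutions of Smoluchowski's coagulation equation whose mass decreases from the initial time. The problem is
\begin{align}
f_t&=Q[f],\qquad f(0,x)=f_0(x),\qquad x>0,\label{eq}\\
Q[f](x)&=\frac12\int_0^x\big((x-y)y\big)^{\frac\lambda2}f(x-y)f(y)\,dy-f(x)\int_0^\infty(xy)^{\frac\lambda2}f(y)\,dy,\nonumber
\end{align}
with $1<\lambda<2$. For these kernels the mass $\int xf\,dx$, which is formally constant, cannot be conserved for all times (cf. \cite{Jeon}, \cite{EMP}, \cite{F}). This is called gelation. For $\lambda=2$ the solutions can be followed past gelation by means of transforms (cf. \cite{NZ}).

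For $1<\lambda<2$, Escobedo and Vel\'azquez \cite{EV} proved that data behaving like $x^{-(3+\lambda)/2}$ at infinity give rise to a locally unique classical solution behaving like $a(t)x^{-(3+\lambda)/2}$. Their proof occupies three papers. The fundamental solution of the linearization at the power law is computed in \cite{EV1}. A regularity theory for the linearization at $f_0$ is developed in \cite{EV2}. In \cite{EV} both are combined with a fixed point argument and an integral equation for $a(t)$. We know of no other proof. Fundamental solutions are also the basis of the related results for quantum and wave kinetic equations in \cite{EMV} and \cite{W}; see \cite{CDG} for the stationary wave problem.

Here we treat (\ref{eq}) as an abstract parabolic equation, and only two estimates are needed. The first shows that the domain of the linearized operator controls both the quadratic term and the asymptotics at infinity, so that no equation for $a(t)$ has to be solved. The second is a weighted $L^2$ inequality, which gives both the resolvent bound and uniqueness. No result of \cite{EV}, \cite{EV1}, \cite{EV2} is used. Apart from textbook analysis, we quote only the general local existence theorem for fully nonlinear parabolic equations (cf. \cite{DG}, \cite{Lu}).

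Several ideas are borrowed. The splitting (\ref{J}) and the Mellin symbol (\ref{Phi}) appear in \cite{EV1}, which follows the method of \cite{BZ}. The view of the linearized operator as a truncated half derivative, with the symbol $\phi_{g_0}$ below, comes from \cite{EV2}. The product rule (\ref{prod}) is the standard tool for solvable kernels (cf. \cite{MP}). Deducing regularity from a symmetry group is a device familiar from \cite{An}.

Section 2 states the theorem and compares it with that of \cite{EV}. Section 3 explains the method, and Section 4 collects some elementary formulas. The two estimates are proved in Sections 5 and 6, and the theorem in Section 7. Section 8, which is not part of the proof, justifies the two provisos.

\section{FUNCTIONAL SETTING AND MAIN RESULT.}

We write
\[
\gamma=\frac\lambda2,\qquad r=\frac{\lambda-1}2,\qquad p=\frac{3+\lambda}2 .
\]
Let $\xi$ be smooth, with $\xi=0$ on $[0,\frac12]$ and $\xi=1$ on $[1,\infty)$. We assume that $f_0\in W^{4,\infty}(0,\infty)$ is real and that, for some $\kappa\in(0,r]$,
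\begin{equation}\label{data}
\big|\partial_x^j\big(f_0-\xi x^{-p}\big)\big|\le C(1+x)^{-p-\kappa-j},\qquad j=0,\dots,4 .
\end{equation}
Any positive coefficient of $x^{-p}$ can be reduced to $1$ by rescaling $f$ and $t$. The data of \cite{EV} then satisfy (\ref{data}) with $\kappa=r$. We also assume that $f_0\ge0$ or, more generally, that
\begin{equation}\label{sign}
\inf_{|k|\ge k_0}\int_0^\infty(1-\cos kx)\,x^\gamma f_0(x)\,dx>0\qquad\text{for every }k_0>0 .
\end{equation}
For $f_0\ge0$ this holds because the integral is continuous, positive for $k\neq0$, and has a positive limit as $|k|\to\infty$.

A \emph{solution} is a real measurable function such that $f(t,x)=f_0(x)+\int_0^tQ[f](s,x)\,ds$ for all $(t,x)\in[0,T]\times(0,\infty)$. It is \emph{classical} if $f$ and $f_t$ are continuous there.

We recall the space $\mathcal Z_q^{\sigma;\frac12}(T)$ of \cite{EV}, for $1<\sigma<2$ and $q\ge p$. Put $f_R(t,x)=f(t,Rx)$, and let $\eta$ be a smooth cutoff equal to $1$ on $(\frac14,3)$ and to $0$ outside $(\frac18,4)$. The norm is equivalent to $Z_0+Z_1+Z_2+Z_3$, where
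\begin{gather*}
Z_0=\|f\|_{L^2(0,T;H^\sigma(0,2))},\qquad Z_1=\sup_{t\le T,\ x>0}\max(x^{3/2},x^q)\,|f(t,x)|,\\
Z_2=\sup_{R\le1}R^{3/2}\|f_R\|_{L^2(0,T;H^\sigma(1/2,2))},\\
Z_3^2=\sup_{R\ge1,\ t_0\le T}R^{2q+r}\int_{t_0}^{\min(t_0+R^{-r},T)}\!\!\int_{\mathbb R}|\widehat{\eta f_R}|^2(1+|k|^{2\sigma})\big(1+\min(|k|,R)\big)\,dk\,dt .
\end{gather*}

\begin{theorem}\label{main}
Assume (\ref{data}) and (\ref{sign}). Let $0<\eps<\kappa$ and $\bar p=p+\eps$. There exist $T>0$, a positive function $a\in C[0,T]$ with $a(0)=1$, and a classical solution $f$ of (\ref{eq}) with $f,f_t\in L^\infty((0,T)\times\mathbb R^+)$, having the following properties.

(i) Let $1<\sigma<2$ and $h=f-a(t)f_0$. Then
\[
f\in\mathcal Z_p^{\sigma;\frac12}(T),\qquad h,\ f-a(t)\xi x^{-p}\in\mathcal Z_{\bar p}^{\sigma;\frac12}(T),\qquad\lim_{\bar t\to0}\|h\|_{\mathcal Z_{\bar p}^{\sigma;\frac12}(\bar t)}=0,
\]
where the term $Z_0$ must be omitted from the norms in the case
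\begin{equation}\label{exc}
f_0(0)\ne0\quad\text{and}\quad\sigma\ge\tfrac{\lambda+1}2 .
\end{equation}

(ii) Let $\tilde f$ be a solution on $[0,T']$, $T'\le T$, such that for some $\tilde a\in C[0,T']$ and some $\delta>0$
\[
|\tilde f|\le Cx^{-3/2}\ \ (x\le1),\qquad|\tilde f-\tilde a(t)x^{-p}|\le Cx^{-p-\delta}\ \ (x\ge1).
\]
Then $\tilde f=f$ on $[0,T']$.

(iii) $\frac d{dt}\int_0^\infty xf\,dx=-2\pi a(t)^2$. If $f_0\ge0$, then $f\ge0$.
\end{theorem}

\begin{remark}
The case $\kappa=r$ gives Theorem 1 of \cite{EV}, where $\eps$ is called $\bar\delta$, for the whole range $0<\bar\delta<r$. The class in (ii) involves only $Z_1$, so it contains the uniqueness class of \cite{EV}. That a small $\kappa$ should suffice is suggested in Remark 2 of \cite{EV}.
\end{remark}

\begin{remark}
Neither (\ref{sign}) nor the exception (\ref{exc}) appears in the statement in \cite{EV}. Section 8 shows that the statement is false if either is dropped. The sign condition holds for every particle density, and the positivity of the integral in (\ref{sign}) is used in Section 3 of \cite{EV2}. Also, the limit in (i) concerns $f-af_0$, as in the proof in \cite{EV}; the function $f-a\xi x^{-p}$ does not in general vanish at $t=0$.
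\end{remark}

\section{STRATEGY OF THE PROOF.}

Put $g=x^\gamma f$ and $g_0=x^\gamma f_0$. Then (\ref{eq}) becomes
\begin{equation}\label{geq}
g_t=\mathcal N(g):=\tfrac12x^\gamma B(g,g),\qquad B(u,v)=u*v-u\int_0^\infty v-v\int_0^\infty u .
\end{equation}
We solve (\ref{geq}) with the following general result.

\begin{theorem}[cf. Theorem 8.1.1 in \cite{Lu}]\label{abs}
Let $E_1\subset E_0$ be real Banach spaces, with continuous and dense embedding. Let $\mathcal N:E_1\to E_0$ have a locally Lipschitz Fr\'echet derivative, let $g_0\in E_1$, and put $A=\mathcal N'(g_0)$. Suppose that for all $z$ in some half plane $\re z\ge z_0$ the map $z-A:E_1\to E_0$ is bijective between the complexified spaces, with
\begin{equation}\label{res}
|z|\,\|v\|_{E_0}+\|v\|_{E_1}\le C\|(z-A)v\|_{E_0}.
\end{equation}
Then for some $T>0$ the problem $g_t=\mathcal N(g)$, $g(0)=g_0$, has a solution in $C([0,T];E_1)\cap C^1([0,T];E_0)$.
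\end{theorem}

In \cite{Lu} the hypothesis is that $\mathcal N'(u)$ is sectorial, with graph norm equivalent to that of $E_1$, for $u$ near $g_0$. This follows from (\ref{res}) by Neumann series.

We choose a weighted $L^2$ space $\cY$, and let $\cD$ be the domain in $\cY$ of $A=x^\gamma B(g_0,\cdot)$. The weight is such that $B(g_0,v)$ has finite mass for $v\in\cD$. A Fourier transform turns $B$ into a product. Dividing by the transform of $g_0$, we find that $\mathcal N$ maps $\cD$ to $\cY$, and that every element of $\cD$ is a multiple of $g_0$ plus a term that decays faster. An energy inequality then gives (\ref{res}). Finally, the scale invariance of (\ref{geq}) adds three derivatives to both spaces, which is more than the norms $\mathcal Z$ require.

\section{AUXILIARY RESULTS.}

\subsection{Notation.}

Functions on $(0,\infty)$ are extended by zero, and may be complex valued in the linear arguments. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the product of $L^2$, and $\hat v(k)=\int e^{-ikx}v\,dx$. We put $\jx=1+|x|$, and $L^2_s$ is the space with norm $\|v\|_s=\|\jx^sv\|$. Thus $v\in L^2_s$ if and only if $\hat v\in H^s(\mathbb R)$. Recall that $0<\eps<\kappa\le r=\gamma-\frac12<\frac12$.

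\subsection{Power laws.}

For integrable functions $B(u,v)=J(u,v)+J(v,u)$, where
\begin{equation}\label{J}
J(u,v)(x)=\int_0^{x/2}u(y)\,[v(x-y)-v(x)]\,dy-v(x)\int_{x/2}^\infty u(y)\,dy .
\end{equation}
This also defines $B$ for some singular functions, since for $1<s<2$
\begin{equation}\label{Jb}
|u|\le x^{-s},\quad|v|+|xv'|\le x^{-s'}\quad\Longrightarrow\quad|J(u,v)|\le Cx^{1-s-s'}.
\end{equation}
For $1<\re s<2$ we have
\[
J(x^{-s},x^{-s'})(1)=\int_0^{1/2}y^{-s}\big[(1-y)^{-s'}-1\big]dy+\frac{2^{s-1}}{1-s},
\]
which is the analytic continuation of $\int_0^{1/2}y^{-s}(1-y)^{-s'}dy$. Hence $B(x^{-s},x^{-s'})(1)$ is the Beta function $\Gamma(1-s)\Gamma(1-s')/\Gamma(2-s-s')$. Taking $s'=\frac32$ and using the reflection formula, we get for $1<\re s<2$
\begin{equation}\label{Phi}
B(x^{-3/2},x^{-s})=-\Phi(s)\,x^{-s-1/2},\qquad\Phi(s)=2\sqrt\pi\,\cot(\pi s)\,\frac{\Gamma(s+\frac12)}{\Gamma(s)} .
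\end{equation}
In particular $B(x^{-3/2},x^{-3/2})=0$.

\begin{lemma}\label{pos}
If $1<s_0<\frac32$, then $\inf\{\re\Phi(s):\re s=s_0\}>0$.
\end{lemma}

\begin{proof}
By symmetry let $s=s_0+i\tau$ with $\tau\ge0$. The number
\[
\cot\pi s=\frac{\sin2\pi s_0-i\sinh2\pi\tau}{\cosh2\pi\tau-\cos2\pi s_0}
\]
has argument in $(-\frac\pi2,0]$. By Gauss's product, $\Gamma(s+\frac12)/\Gamma(s)$ has argument $\sum_{j\ge0}(-1)^j\arg(s+\frac j2)$. The terms decrease, so the sum lies in $[0,\frac\pi2)$. Hence $\re\Phi(s)>0$. Finally $\Phi(s)\sim2\sqrt\pi e^{-i\pi/4}\tau^{1/2}$ as $\tau\to\infty$.
\end{proof}

\subsection{The Fourier transform of $B$.}

For $v\in L^1$ let $\phi_v(k)=\int_0^\infty(1-e^{-ikx})v(x)\,dx$. Expanding the product gives
\begin{equation}\label{prod}
\phi_{B(u,v)}=-\phi_u\phi_v .
\end{equation}
If $u\in L^1$ and $|u-bx^{-3/2}|\le C_0x^{-3/2-\delta}$ on $(0,\infty)$, with $0<\delta<\frac12$, then by scaling
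\begin{equation}\label{low}
\big|\phi_u(k)-2\sqrt\pi\,b\,(ik)^{1/2}\big|\le C_\delta C_0|k|^{1/2+\delta}.
\end{equation}
By (\ref{low}) and (\ref{sign}), the function $u=g_0$ satisfies, for some $c>0$,
\begin{equation}\label{ell}
\re\phi_u(k)\ge c\min(|k|^{1/2},1).
\end{equation}
For real $u$ and fixed $C_0,\delta$, the property (\ref{ell}) implies $b>0$. It is \emph{stable}: it persists, with a uniform constant, under small changes of $b$ and of $u$ in $L^1$. To see this use (\ref{low}) for small $k$, and $|\phi_u-\phi_{\tilde u}|\le2\|u-\tilde u\|_{L^1}$ for the other $k$.

\subsection{Small particles.}

Let $f$ be a solution with $g\in C([0,T];L^1)$, and put $M(t)=\int g\,dx$ and $m(t)=\int_0^tM$. Then
\begin{equation}\label{duh}
f(t,x)=e^{-m(t)x^\gamma}f_0(x)+\frac12\int_0^te^{-(m(t)-m(s))x^\gamma}(g*g)(s,x)\,ds .
\end{equation}

\begin{lemma}\label{bdd}
If $f_0$ is bounded and a solution satisfies
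\begin{equation}\label{crude}
|f|\le C\min(x^{-3/2},x^{-p}),
\end{equation}
then $g\in C([0,T];L^1)$ and $f$ is bounded.
\end{lemma}

\begin{proof}
The first claim follows by dominated convergence. If $|f|\le Cx^{-s}$ on $(0,1]$ with $\frac12\le s\le\frac32$, then $|g*g|\le Cx^{2\gamma+1-2s}\le Cx^{1/2-s}$ there. By (\ref{duh}) we may replace $s$ by $s-\frac12$. Three steps give $s=0$.
\end{proof}

\section{THE QUADRATIC TERM AND THE ASYMPTOTICS AS $x\to\infty$.}

Let $\cX=L^2_{3/2+\eps}(0,\infty)$, and define $\cY$ and $\cD$ by the norms
\[
\|v\|_\cY=\big\|(x\jx)^{-\gamma/2}v\big\|_\cX,\qquad\|v\|_\cD=\|v\|_\cY+\|B(g_0,v)\|_\cX .
\]
We have $\cY\subset L^2_{1-r+\eps}\subset L^1\cap L^2$, so Young's inequality gives
\begin{equation}\label{young}
\|B(u,v)\|\le C\|u\|_\cY\|v\|_\cY .
\end{equation}
Since $\eps<r$, every function bounded by $C\jx^{-3/2}$, and in particular $g_0$, lies in $\cY$. Also $\|x^\gamma F\|_\cY\le\|F\|_\cX\le C(\|x^\gamma F\|_\cY+\|F\|)$. Hence $\cD$ is complete, it equals $\{v\in\cY:Av\in\cY\}$ for $A=x^\gamma B(g_0,\cdot)$, and its norm is equivalent to the graph norm.

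Let $\cS$ be the space of functions $u=bx^{-3/2}+\tilde u$ with finite norm
\[
|b|+\sup_{x>0}\big(|u|+|xu'|\big)+\sup_{x>0}x^{3/2+\kappa}\big(|\tilde u|+|x\tilde u'|\big).
\]
By (\ref{data}), $x^j\partial_x^jg_0\in\cS$ for $j\le3$.

\begin{proposition}\label{alg}
(a) $\cS\subset\cD$, with continuous embedding.

(b) $\|B(u,v)\|_\cX\le C\|u\|_\cD\|v\|_\cD$.

(c) There is a bounded linear functional $\alpha$ on $\cD$ such that $\|v-\alpha(v)g_0\|_{1+\eps}\le C\|v\|_\cD$.
\end{proposition}

Since $g_0\notin L^2_{1+\eps}$, the number $\alpha(v)$ is determined by $v-\alpha(v)g_0\in L^2_{1+\eps}$.

\medskip

\begin{proof}
(a) For $u\in\cS$ the function $B(g_0,u)$ is bounded. It is also $O(x^{-2-\kappa})$, by (\ref{Jb}) and $B(x^{-3/2},x^{-3/2})=0$. So it lies in $\cX$.

(b) Let $\mathcal W=\mathbb C+H^{1/2+\eps}(\mathbb R)$. This is a Banach algebra of bounded functions, with $H^{1/2+\eps}$ as an ideal. If $\psi\in\mathcal W$ and $\inf|\psi|>0$, then $1/\psi\in\mathcal W$. These facts follow from the description of $H^{1/2+\eps}$ by difference quotients.

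Put $\zeta(k)=ik/(1+ik)$. For $F\in\cX$ let $\Psi(x)=\int_x^\infty F$, $x>0$. Then
\begin{equation}\label{tail}
\phi_F'=i\,\widehat{xF},\qquad\phi_F/\zeta=\phi_F+\hat\Psi,
\end{equation}
and $\|\Psi\|_{1/2+\eps}\le C\|F\|_\cX$ by Hardy's inequality. We apply this to $F=-B(g_0,v)$. By (\ref{prod}), the function $\psi_v:=\phi_{g_0}\phi_v$ satisfies
\[
\|\psi_v'\|_{H^{1/2+\eps}}+\|\psi_v/\zeta\|_{\mathcal W}\le C\|v\|_\cD .
\]
By (a) this holds for $\psi_0:=\phi_{g_0}^2$. By (\ref{ell}), $|\psi_0/\zeta|$ is bounded below, so $\zeta/\psi_0\in\mathcal W$. Therefore $\varrho_v:=\psi_v/\psi_0$ satisfies $\|\varrho_v\|_{\mathcal W}\le C\|v\|_\cD$. For $k\ne0$,
\[
(\phi_u\phi_v)'=(\psi_u\psi_v/\psi_0)'=\psi_u'\varrho_v+\psi_v'\varrho_u-\psi_0'\varrho_u\varrho_v .
\]
Since $\phi_u\phi_v$ is continuous, this holds in distributions on $\mathbb R$. The right side lies in $H^{1/2+\eps}$. By (\ref{prod}) we obtain $\|xB(u,v)\|_{1/2+\eps}\le C\|u\|_\cD\|v\|_\cD$, and (\ref{young}) completes the estimate.

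(c) Differentiating $\psi_v=\phi_{g_0}\phi_v$ and $\psi_0=\phi_{g_0}^2$ gives, for $k\ne0$,
\[
\phi_v'=\frac{\phi_{g_0}}\zeta\,\hat\nu,\qquad\text{where}\quad\hat\nu:=\frac\zeta{\psi_0}\Big(\psi_v'-\frac12\varrho_v\psi_0'\Big).
\]
Here $\nu$ is a function on $\mathbb R$ with $\|\nu\|_{1/2+\eps}\le C\|v\|_\cD$; in particular $\nu\in L^1$. Again the identity holds in distributions, as $\phi_{g_0}/\zeta=O(|k|^{-1/2})$ near $0$. As in (\ref{tail}), $\phi_{g_0}/\zeta=M_0+\hat G$, where $M_0=\int g_0$ and $G(x)=\int_x^\infty g_0-g_0(x)$ for $x>0$. Thus
\[
ixv=M_0\nu+G*\nu .
\]
We have $|G|+|xG'|\le Cx^{-1/2}$. So for $x>0$ and $\theta\in\mathbb R$,
\[
|G(x-\theta x)-G(x)|\le Cx^{-1/2}d(\theta),\qquad d(\theta)=\begin{cases}|\theta|,&|\theta|\le\frac12,\\1+|1-\theta|^{-1/2},&|\theta|>\frac12 .\end{cases}
\]
Substituting $y=\theta x$ in the convolution and using Minkowski's inequality,
\[
\Big\|x^\eps\Big(G*\nu-G\int\nu\Big)\Big\|_{L^2(0,\infty)}\le C\|\nu\|_{1/2+\eps}\int_{\mathbb R}d(\theta)|\theta|^{-1-\eps}d\theta\le C\|v\|_\cD .
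\]
For $x\ge1$ we have $G=2xg_0+O(x^{-1/2-\kappa})$. Hence (c) holds on $(1,\infty)$ with $\alpha(v)=-2i\int\nu$. On $(0,1)$ it follows from $\cY\subset L^2$.
\end{proof}

\section{ESTIMATES FOR THE LINEARIZED OPERATOR.}

\subsection{An energy inequality.}

Let $g_1,g_2$ be real functions and $a_1,a_2$ real numbers such that, for some $C_0$ and some $\delta\in(0,\frac12)$,
\begin{equation}\label{adm}
\begin{gathered}
|g_i|\le C_0\jx^{-3/2},\qquad|g_i-a_ix^{-3/2}|\le C_0x^{-3/2-\delta},\\
|g_1'|\le C_0x^{-5/2},\qquad\re\phi_{g_2}\ge C_0^{-1}\min(|k|^{1/2},1).
\end{gathered}
\end{equation}
No regularity is asked of $g_2$. Put $\cL v=J(g_2,v)+J(v,g_1)$. If $g_1=g_2=g_0$, then $\cL=B(g_0,\cdot)$. In general
\begin{equation}\label{diff}
\cL(g_1-g_2)=\tfrac12B(g_1,g_1)-\tfrac12B(g_2,g_2).
\end{equation}
For $\frac34<\beta<\frac54$ and $R\ge2$ we use the weight and the norms
\[
\omega(x)=\jx^\beta\min(1,\jx/R)^{r/2},\qquad n(w)=\|x^{-\gamma/2}w\|,\qquad N(w)=\|x^{-1/4}w\| .
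\]
Let $V$ be the Hilbert space of functions on $(0,\infty)$ with $\|w\|^2+n(w)^2<\infty$. By H\"older's inequality,
\begin{equation}\label{hol}
N(w)\le\|w\|^{1-1/\lambda}\,n(w)^{1/\lambda}.
\end{equation}

\begin{proposition}\label{coer}
The form $\fa(w,\tilde w)=-\int\omega\,\cL(w/\omega)\,\overline{\tilde w}\,dx$ is bounded on $V$. There are positive constants $\delta_0,c,C$, depending only on $C_0,\delta,\beta,\lambda$, such that if $|a_1-a_2|\le\delta_0$, then for all $R\ge2$ and $w\in V$
\[
\re\fa(w,w)\ge c\big(|\fa(w,w)|+N(w)^2\big)-CR^rn(w)^2 .
\]
\end{proposition}

\begin{proof}
By (\ref{adm}) and (\ref{low}), $a_2$ lies between two positive constants. Dividing $g_1,g_2$ by $a_2$, we may assume $a_2=1$.

\emph{Step 1: decomposition.} From (\ref{J}) we obtain $-\omega\cL(w/\omega)=Pw-Kw$. Here $Pw(x)=\int_0^\infty g_2(y)[w(x)-w(x-y)]dy$ is the Fourier multiplier with symbol $\phi_{g_2}$, and $K$ is the integral operator with kernel
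\[
K(x,y)=\frac{\omega(x)}{\omega(y)}\Big[g_1(x-y)1_{y<x/2}+g_2(x-y)1_{y\ge x/2}-g_1(x)\Big]-g_2(x-y).
\]
We claim that
\begin{equation}\label{ker}
|K(x,\theta x)|\le Cx^{-3/2}b(\theta),\qquad b(\theta)=\begin{cases}(\theta(1-\theta))^{-1/2},&0<\theta<1,\\\theta^{-\beta},&\theta>1 .\end{cases}
\end{equation}
For $\theta<1$ we have $1\le\omega(x)/\omega(\theta x)\le\theta^{-3/2}$, since $\beta+\frac r2<\frac32$. If $\theta<\frac12$, the bracket is $O(\theta x^{-3/2})$ by the bound on $g_1'$. If $\frac12\le\theta<1$, the two terms with $g_2$ combine with the factor $\omega(x)/\omega(\theta x)-1=O(1-\theta)$. The other terms in these two cases are $O(x^{-3/2})$. If $\theta>1$, then $|K|\le C\jx^{\beta-3/2}\langle\theta x\rangle^{-\beta}$. This proves (\ref{ker}).

Minkowski's inequality and (\ref{ker}) give
\begin{equation}\label{schur}
|(Kw,\tilde w)|\le C\,N(w)N(\tilde w)\int_0^\infty b(\theta)\theta^{-1/4}d\theta,
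\end{equation}
and the integral is finite because $\beta>\frac34$. As $P$ is bounded on $L^2$, the form $\fa$ is bounded on $V$. Put
\[
\cE(w)=\re(Pw,w)=\frac1{2\pi}\int\re\phi_{g_2}\,|\hat w|^2dk .
\]
Since $|\phi_{g_2}|\le C\min(|k|^{1/2},1)$, we have $|\fa(w,w)|\le C(\cE(w)+N(w)^2)$. It therefore suffices to prove
\begin{equation}\label{goal}
\cE(w)-\re(Kw,w)\ge c\big(\cE(w)+N(w)^2\big)-CR^rn(w)^2 .
\end{equation}

\emph{Step 2: the homogeneous case.} Let $K_*$ and $\cE_*$ be the kernel and the form obtained for $g_1=g_2=x^{-3/2}$ and $\omega=x^\beta$. Then $K_*$ also satisfies (\ref{ker}) and (\ref{schur}), and $\cE_*$ has symbol $\sqrt{2\pi}|k|^{1/2}$. Let $w\in C_c^\infty(0,\infty)$ and $v=x^{-\beta}w$. By Mellin inversion $v=\frac1{2\pi}\int\tilde v(\tau)x^{-s}d\tau$, where $s=\beta+\frac14+i\tau$ and $\tilde v$ decreases rapidly. Formula (\ref{Phi}), Plancherel's theorem and Lemma \ref{pos} give
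\begin{align*}
\cE_*(w)-\re(K_*w,w)&=-\re\int x^{2\beta}B(x^{-3/2},v)\,\bar v\,dx\\
&=\frac1{2\pi}\int\re\Phi(s)\,|\tilde v|^2d\tau\ge cN(w)^2 .
\end{align*}
We multiply by $1-2\mu$, with $\mu>0$ small, and bound the remaining term $2\mu\re(K_*w,w)$ by (\ref{schur}). For some $c_1>0$ this gives
\begin{equation}\label{hom}
(1-2\mu)\cE_*(w)-\re(K_*w,w)\ge c_1N(w)^2 .
\end{equation}
By density (\ref{hom}) holds on $H^1_0(0,\infty)$.

\emph{Step 3: from $\cE_*$ to $\cE$.} For $w\in V$ write $w=w_1+w_2$, where $w_1\in H^1_0(0,\infty)$ is the convolution of $w$ with $\ell^{-1}e^{-x/\ell}1_{x>0}$. Thus $\hat w_1=\hat w/(1+i\ell k)$. Fix $\ell$ so large that
\[
(1-2\mu)\frac{\sqrt{2\pi}|k|^{1/2}}{1+\ell^2k^2}\le(1-\mu)\re\phi_{g_2}(k)\qquad\text{for all }k .
\]
On a fixed neighbourhood of $k=0$ this holds for every $\ell$, by (\ref{low}). Outside it, it holds for large $\ell$, by (\ref{adm}). Hence $(1-2\mu)\cE_*(w_1)\le(1-\mu)\cE(w)$. Applying (\ref{hom}) to $w_1$, and (\ref{schur}) to the terms containing $w_2$, we get
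\[
(1-\mu)\cE(w)-\re(K_*w,w)\ge\tfrac12c_1N(w)^2-CN(w_2)^2 .
\]
Now $\|w_2\|^2\le C\cE(w)$ by (\ref{adm}). Also $n(w_2)\le2n(w)$, because translations to the right decrease $n$. By (\ref{hol}), $CN(w_2)^2\le\frac\mu2\cE(w)+C'n(w)^2$. This proves (\ref{goal}) with $K_*$ in place of $K$.

\emph{Step 4: from $K_*$ to $K$.} Let $x\ge LR$ and $|a_1-1|\le1/L$. As $L\to\infty$ we have $\omega(x)/\omega(\theta x)\to\theta^{-\beta}$, and so, by (\ref{adm}),
\[
x^{3/2}(K-K_*)(x,\theta x)\to0 .
\]
The convergence is uniform in $x,R,g_1,g_2$, and locally uniform in $\theta\in(0,\infty)\setminus\{1\}$. It is dominated by $Cb(\theta)$. Hence, arguing as for (\ref{schur}), the part $x\ge LR$ of $((K-K_*)w,w)$ is $o(1)N(w)^2$. By (\ref{schur}), the part $x<LR$ is at most
\[
CN(w)N(1_{x<LR}\,w)\le C(LR)^{r/2}N(w)\,n(w).
\]
Fixing $L$ large and using Young's inequality, we obtain (\ref{goal}).
\end{proof}

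\subsection{The resolvent.}

\begin{proposition}\label{resolvent}
There is $z_0>0$ such that for $\re z\ge z_0$ the map $z-A:\cD\to\cY$ is bijective, and (\ref{res}) holds with $E_0=\cY$ and $E_1=\cD$.
\end{proposition}

\begin{proof}
Take $g_1=g_2=g_0$. For $\mu\ge0$ and $\re z\ge0$ consider on $V$ the form
\[
\fb(w,\tilde w)=z(x^{-\gamma}w,\tilde w)+\mu(w,\tilde w)+\fa(w,\tilde w).
\]
Taking real parts, Proposition \ref{coer} bounds $\mu\|w\|^2+|\fa(w,w)|+N(w)^2$ by $C(|\fb(w,w)|+R^rn(w)^2)$. The definition of $\fb$ then gives the same bound for $|z|n(w)^2$. We choose $R^r=c_2|z|$ with $c_2>0$ small. This is allowed for large $|z|$, and it yields
\begin{equation}\label{bco}
|z|\,n(w)^2+N(w)^2+\mu\|w\|^2\le C|\fb(w,w)| .
\end{equation}

\emph{Injectivity.} Take $\beta=\frac78$ and $\mu=0$. If $v\in\cD$, then $w=\omega v\in V$ by Proposition \ref{alg}(c). If $Av=zv$, then $\fb(w,w)=0$, so $v=0$.

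\emph{Surjectivity.} Take $\beta=\frac54-r+\eps$, so that $\|v\|_\cY=n(\jx^{\beta+r/2}v)$. Considering $\jx\le R$ and $\jx>R$ separately, we find
\begin{equation}\label{cmp}
R^rn(\omega v)^2\le\|v\|_\cY^2\le R^rn(\omega v)^2+CN(\omega v)^2 .
\end{equation}
Let $F\in\cY$ and $\mu>0$. By (\ref{bco}) and the Lax--Milgram lemma, there is $w\in V$ with $\fb(w,\tilde w)=(x^{-\gamma}\omega F,\tilde w)$ for all $\tilde w\in V$. Thus $v=w/\omega$ solves $zv+\mu x^\gamma v-Av=F$. With $S^2=|z|n(w)^2+N(w)^2$, estimates (\ref{bco}) and (\ref{cmp}) give
\[
S^2\le Cn(\omega F)\,n(w)\le C|z|^{-1}\|F\|_\cY\,S,\qquad\|v\|_\cY\le CS\le C|z|^{-1}\|F\|_\cY .
\]
The constants do not depend on $\mu$. Let $\mu\to0$ along a sequence for which $v$ converges weakly in $\cY$. By (\ref{young}) the limit solves $zv-Av=F$, and it obeys the same bound. Then $\|Av\|_\cY\le C\|F\|_\cY$, so $v\in\cD$ and (\ref{res}) holds.
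\end{proof}

\section{PROOF OF THEOREM \ref{main}.}

\subsection{Construction of the solution.}

Let $U_\tau v(x)=e^\tau v(e^\tau x)$. This is a strongly continuous group on $\cX$ and on $\cY$, with generator $\Lambda v=(xv)'$, and
\begin{equation}\label{dil}
U_\tau(u*v)=U_\tau u*U_\tau v,\quad U_\tau B(u,v)=B(U_\tau u,U_\tau v),\quad U_\tau(x^\gamma v)=e^{\gamma\tau}x^\gamma U_\tau v .
\end{equation}
Since $g_0,\Lambda g_0\in\cS$, the map $\tau\mapsto U_\tau g_0$ is locally Lipschitz in $\cS$, hence in $\cD$. The identity $B(g_0,U_\tau v)=U_\tau B(U_{-\tau}g_0,v)$ and Proposition \ref{alg}(b) now show that $U_\tau$ is a strongly continuous group on $\cD$ as well.

For $E=\cY$ or $\cD$, let $E^3$ be the Banach space with norm $\sum_{j\le3}\|\Lambda^jv\|_E$. It consists of the $v$ for which $\tau\mapsto U_\tau v$ is $C^3$ in $E$. By Proposition \ref{alg}(a), $\cD^3$ contains $g_0$ and $C_c^\infty(0,\infty)$. The latter is dense in $\cY^3$, by truncation in $\log x$ and mollification. By (\ref{dil}) and Proposition \ref{alg}(b), $x^\gamma B$ is a bounded bilinear map $\cD^3\times\cD^3\to\cY^3$. So $\mathcal N:\cD^3\to\cY^3$ is smooth, and $\mathcal N'(g_0)=A$.

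Let $F\in\cY^3$, $\re z\ge z_0$ and $v=(z-A)^{-1}F\in\cD$. By (\ref{dil}),
\[
(z-A_\tau)U_\tau v=U_\tau F,\qquad A_\tau=e^{\gamma\tau}x^\gamma B(U_\tau g_0,\cdot).
\]
The operator $A_\tau:\cD\to\cY$ is $C^3$ in $\tau$ in the operator norm, so $z-A_\tau$ has a $C^3$ inverse for small $\tau$. Hence $v\in\cD^3$. Differentiating at $\tau=0$ gives, for $j\le3$,
\[
\|(z-A)\Lambda^jv\|_\cY\le\|\Lambda^jF\|_\cY+C\sum_{i<j}\|\Lambda^iv\|_\cD .
\]
Induction on $j$ and Proposition \ref{resolvent} yield (\ref{res}) for $E_0=\cY^3$, $E_1=\cD^3$. Theorem \ref{abs} provides a real solution of (\ref{geq}) with
\[
g\in C([0,T];\cD^3)\cap C^1([0,T];\cY^3).
\]
Since $\cY^3\subset H^3_{\rm loc}(0,\infty)$, the function $f=x^{-\gamma}g$ is a classical solution of (\ref{eq}). We set $a(t)=\alpha(g(t))$. This function is real and continuous, and $a(0)=1$.

\subsection{Proof of (i) and (iii).}

\emph{Large $x$.} The function $v=x^\gamma h=g-ag_0$ is continuous in $\cD^3$, vanishes at $t=0$, and has $\alpha(v)=0$. The kernel of $\alpha$ is $\cD\cap L^2_{1+\eps}$, which is closed in $\cD$ and invariant under $U_\tau$. So $\alpha(\Lambda^jv)=0$ for $j\le3$. Proposition \ref{alg}(c) and scaling give
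\begin{equation}\label{large}
\sup_{R\ge1}R^{\bar p}\|h_R(t)\|_{H^3(1/8,4)}\le C\sum_{j\le3}\|\Lambda^jv(t)\|_{1+\eps}\le C\|v(t)\|_{\cD^3}.
\end{equation}
The right side is bounded and tends to $0$ with $t$. As $\sigma+\frac12<3$, this controls $Z_3$ and the part $x\ge1$ of $Z_1$ for $h$, including the limit $\bar t\to0$.

\emph{Small $x$.} Let $0<x\le2$ and $j\le2$. By (\ref{dil}),
\[
\Lambda^j(g*g)=\sum_i\binom ji\Lambda^ig*\Lambda^{j-i}g,
\]
which is bounded by the Cauchy--Schwarz inequality. By (\ref{duh}), $x^j\partial_x^jf$ is bounded. Together with (\ref{large}) this gives
\begin{equation}\label{pt}
|g|+|xg_x|\le C\jx^{-3/2},\qquad|g-a(t)x^{-3/2}|\le Cx^{-3/2-\eps}\qquad\text{for all }x>0 .
\end{equation}
In particular $f$ and $f_t=\frac12B(g,g)$ are bounded. It follows that for $h$ on $[0,\bar t]$ we have $Z_2\le C\sqrt{\bar t}$. The part $x\le1$ of $Z_1$ also tends to $0$, since $|h|\le C(t+|a(t)-1|)$.

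It remains to treat $Z_0$. We now know that $|\Lambda^jg|\le Cx^\gamma$ on $(0,2]$, so $|\Lambda^j(g*g)|\le Cx^{\lambda+1}$ there. Hence the integral in (\ref{duh}) has two bounded derivatives. The second derivative of $(f_0-f_0(0))e^{-mx^\gamma}$ is $O(x^{\gamma-1})$, which is square integrable. Therefore
\[
f(t)-f_0(0)e^{-m(t)x^\gamma}\quad\text{is bounded in }H^2(0,2).
\]
If $\sigma<\gamma+\frac12$, then $x^\gamma$ belongs to the algebra $H^\sigma(0,2)$, and $e^{-m(t)x^\gamma}$ is bounded in it. So outside the case (\ref{exc}) we have $Z_0\le C\sqrt{\bar t}$ for $h$ on $[0,\bar t]$. This proves (i) for $h$. The claims for $f$ and $f-a\xi x^{-p}$ follow from (\ref{data}).

By (\ref{pt}) and the stability of (\ref{ell}), we may reduce $T$ so that $g(t)$ satisfies (\ref{ell}) for all $t\le T$. In particular $a>0$.

We have $f_t=\frac12B(g,g)\in C([0,T];\cX)$, so $xf_t$ is continuous in $L^1$. By (\ref{prod}) and (\ref{low}),
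\[
\int xf_t\,dx=\lim_{k\to0}\frac{\phi_{f_t}(k)}{ik}=-\lim_{k\to0}\frac{\phi_g(k)^2}{2ik}=-2\pi a(t)^2 .
\]
If $f_0\ge0$, let $y(t)$ be the supremum of the negative part of $f(t)$ on an interval $(0,L]$. Since $g*g\ge-2g_+*g_-$, formula (\ref{duh}) gives $y(t)\le C_L\int_0^ty$, so $y=0$. This proves (iii).

\subsection{Uniqueness.}

Let $\tilde f$ be as in (ii); we may assume $\delta\le\eps$. Put $g_1=g$ and $g_2=x^\gamma\tilde f$. By Lemma \ref{bdd}, $g_2$ is continuous in $L^1$ and $|g_2|\le C\jx^{-3/2}$. Let $[0,t_0]$ be the largest interval on which $g_1=g_2$, and suppose $t_0<T'$. Then $a(t_0)=\tilde a(t_0)$. By (\ref{pt}) and the stability of (\ref{ell}), the conditions (\ref{adm}) hold with a fixed $C_0$ for $t$ near $t_0$. For $t$ still closer, $|a(t)-\tilde a(t)|\le\delta_0$.

Take $\beta=\frac78$, $R=2$, $v=g_1-g_2$ and $w=\omega v$. By (\ref{diff}), $x^{-\gamma}v_t=\cL v$. Both $v$ and $\cL v$ are $O(\jx^{-3/2})$, so $w\in V$ and the following integrals converge absolutely. Proposition \ref{coer} gives
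\[
n(w(t))^2=2\int_{t_0}^t\!\int\omega^2v\,\cL v\,dx\,ds=-2\int_{t_0}^t\fa(w,w)\,ds\le C\int_{t_0}^tn(w)^2ds .
\]
By Gronwall's lemma, $v(t)=0$ almost everywhere for $t$ slightly beyond $t_0$, and then everywhere by (\ref{duh}). This contradicts the choice of $t_0$. Theorem \ref{main} is proved.\ \rule{0.5em}{0.5em}

\section{THE TWO PROVISOS IN THE STATEMENT.}

Every element of $\mathcal Z_p^{\sigma;\frac12}(T)$ satisfies (\ref{crude}), so we consider solutions with this bound.

\begin{proposition}
Assume (\ref{data}), (\ref{sign}) and (\ref{exc}). Then $Z_0=\infty$ for every solution satisfying (\ref{crude}).
\end{proposition}

\begin{proof}
By Lemma \ref{bdd} and (\ref{duh}), $f(t,x)=f_0(0)(1-m(t)x^\gamma)+O(x)$ as $x\to0$. Letting $k\to\infty$ in (\ref{sign}) gives $M(0)>0$, so $m(t)>0$ for small $t>0$. On the other hand, every $u\in H^{\gamma+1/2}(0,2)$ satisfies $u(x)-u(0)=o(x^\gamma)$, by the embedding in $C^\gamma$ and the density of smooth functions. Hence $f(t)\notin H^\sigma(0,2)$ for small $t>0$.
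\end{proof}

\begin{proposition}
There is a smooth $f_0$ of variable sign, with $|\partial_x^j(f_0-\xi x^{-p})|\le C\jx^{-4-j}$ for $j\le4$, for which no solution satisfies (\ref{crude}) on any interval $[0,T]$.
\end{proposition}

Such an $f_0$ fulfils all the hypotheses displayed in \cite{EV}.

\medskip

\begin{proof}
Let $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$. For $n\ge2$ put $x_n=2^{n!}$ and $\chi_n(x)=x_n^{-12}\chi(x_n(x-x_n))$. Take $f_0=\xi x^{-p}-\varphi+\sum\chi_n$, with $\varphi\in C_c^\infty(\frac12,1)$ so large that $M(0)<0$. The stated bounds hold.

Suppose that a solution satisfies (\ref{crude}). By Lemma \ref{bdd} it is bounded, and after reducing $T$ we have $M\le-c<0$ and $\|g\|_{L^1}\le L$. By (\ref{duh}) and Gronwall's lemma, $f=0$ for $x\le\frac12$. So $(g*g)(x)$ involves $g$ only on $[\frac12,x-\frac12]$. Using (\ref{duh}) in steps of length $\frac12$, we see that $f$ is smooth in $x$, with locally bounded derivatives. For the same reason $u=f-e^{-mx^\gamma}\chi_n$ solves
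\[
u_t=\tfrac12g*(x^\gamma u)-Mx^\gamma u\qquad\text{on }[0,x_n].
\]
Fix an integer $q\ge1+26L/c$, and let $y(t)=\max_{j\le q}\sup_{[0,x_n]}|\partial_x^ju(t)|$. The derivatives of $x^\gamma$ are bounded on $[\frac12,\infty)$, so
\[
y(t)\le y(0)+2L(x_n^\gamma+C_q)\int_0^ty .
\]
For large $n$ we have $y(0)\le C_qx_{n-1}^q\le C_qx_n$, and $t_n:=13\log x_n/(cx_n^\gamma)\le T$. Gronwall's lemma gives $y(t_n)\le C_qx_n^q$.

At time $t_n$, take the backward difference of order $q$ and step $1/x_n$ at the point $x_n$. For $f$ it is at most $2^q\sup|f|$ in modulus, and for $u$ at most $x_n^{-q}y(t_n)\le C_q$. For $f-u$ it equals $e^{-m(t_n)x_n^\gamma}x_n^{-12}\ge x_n$. This is impossible for large $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} S. B. Angenent, Nonlinear analytic semiflows. Proc. Roy. Soc. Edinburgh 115A, 91--107, (1990).

\bibitem{BZ} A. M. Balk, V. E. Zakharov, Stability of weak-turbulence Kolmogorov spectra. In Nonlinear Waves and Weak Turbulence, AMS Translations Series 2, 182, (1998).

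\bibitem{CDG} C. Collot, H. Dietert, P. Germain, Stability and cascades for the Kolmogorov-Zakharov spectrum of wave turbulence. arXiv:2208.00947, (2022).

\bibitem{DG} G. Da Prato, P. Grisvard, \'Equations d'\'evolution abstraites non lin\'eaires de type parabolique. Ann. Mat. Pura Appl. 120, 329--396, (1979).

\bibitem{EMP} M. Escobedo, S. Mischler, B. Perthame, Gelation in coagulation and fragmentation models. Comm. Math. Phys. 231, 157--188, (2002).

\bibitem{EMV} M. Escobedo, S. Mischler, J. J. L. Vel\'azquez, Singular solutions for the Uehling-Uhlenbeck equation. Proc. Roy. Soc. Edinburgh 138A, 67--107, (2008).

\bibitem{EV1} M. Escobedo, J. J. L. Vel\'azquez, On the fundamental solution of a homogeneous linearized coagulation equation. Comm. Math. Phys. 297, 759--816, (2010).

\bibitem{EV} M. Escobedo, J. J. L. Vel\'azquez, Classical non-mass-preserving solutions of coagulation equations. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29, 589--635, (2012). Statements and numbering refer to the version of 2010, arXiv:1009.2859.

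\bibitem{EV2} M. Escobedo, J. J. L. Vel\'azquez, Local well posedness for a linear coagulation equation. Trans. Amer. Math. Soc. 365, 1743--1808, (2013). Numbering refers to arXiv:0911.1641.

\bibitem{F} N. Fournier, On gelation for the Smoluchowski equation. arXiv:2501.03867, (2025).

\bibitem{Jeon} I. Jeon, Existence of gelling solutions for coagulation-fragmentation equations. Comm. Math. Phys. 194, 541--567, (1998).

\bibitem{Lu} A. Lunardi, Analytic Semigroups and Optimal Regularity in Parabolic Problems. Birkh\"auser, Basel, (1995).

\bibitem{MP} G. Menon, R. L. Pego, Approach to self-similarity in Smoluchowski's coagulation equations. Comm. Pure Appl. Math. 57, 1197--1232, (2004).

\bibitem{NZ} R. Normand, L. Zambotti, Uniqueness of post-gelation solutions of a class of coagulation equations. arXiv:1002.0702, (2010).

\bibitem{W} J. Wang, Global stability of the Kolmogorov--Zakharov spectrum for the wave kinetic equation. arXiv:2610.34359, (2026).

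\end{thebibliography}
\end{document}
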